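\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\Sym}{Sym}

\title{Completing Partial Packings of Bipartite Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bipartite graph $H$, let $f(n;H)$ be the number of new vertices needed, in the worst case, to extend a family of edge-disjoint copies of $H$ in $K_n$ to an $H$-design. F\"uredi, Riet and Tyomkyn determined the order of magnitude of $f(n;H)$, relying on Gustavsson's theorem on decompositions of dense graphs for both bounds. We give a short proof in which Wilson's theorem is the only input from design theory.
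\end{abstract}

\section{Introduction}

Fix a simple graph $H$ with at least one edge. An \emph{$H$-packing} in a graph $G$ is a family of edge-disjoint copies of $H$ in $G$, and $G$ is \emph{$H$-decomposable} if some such family covers all its edges. An $H$-packing in $K_n$ is said to have \emph{order $n$}, and it is an \emph{$H$-design} if it covers $K_n$. Write $f(n;H)$ for the least $x$ such that each $H$-packing of order $n$ extends to an $H$-design after the addition of at most $x$ vertices.

The early bounds on $f(n;H)$ were linear in $n$ and concerned particular graphs; see \cite{FuLe,FRT} for the history. For the quadrilateral, Hilton and Lindner obtained $O(n^{3/4})$, which F\"uredi and Lehel \cite{FuLe} sharpened to $\Theta(\sqrt n)$. The conjecture made in \cite{FuLe}, that $f(n;H)=o(n)$ whenever $H$ is bipartite, was confirmed by F\"uredi, Riet and Tyomkyn \cite{FRT} in the precise form below. Later work deals with sharp constants for stars \cite{DH} and with sparse packings of cliques \cite{NSW}.

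Call $H$ \emph{matching-friendly} if there is a partition $V(H)=V_1\cup V_2$ in which $V_2$ spans no edge and the edges spanned by $V_1$ form a non-empty matching. Let $\ex(n,H)$ be the largest number of edges in an $H$-free graph on $n$ vertices.

\begin{theorem}[\cite{FRT}]\label{main}
As $n\to\infty$,
\[
f(n;H)=\begin{cases}
\Theta(\ex(n,H)/n) & \text{if $H$ is matching-friendly,}\\
\Theta(\max\{\ex(n,H)/n,\sqrt n\}) & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The purpose of this note is to give a simpler proof. From \cite{FRT} we keep the plan of shrinking a transversal of the uncovered edges by covering stars and then matchings, as well as the two obstructions behind the lower bound. There are three main changes.
\begin{itemize}
\item We decompose complete bipartite graphs by an explicit formula, in place of the digraph version of Gustavsson's theorem. Using these graphs to cover the stars also turns that step into a single greedy pass.
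\item Once the transversal is bounded, a pigeonhole argument finishes the proof. It replaces the last two stages of the construction in \cite{FRT}, with their divisibility calculations and their second use of Gustavsson's theorem.
\item The packing needed for the lower bound is supplied by the star covering from the upper bound. In \cite{FRT} it comes from Pyber's theorem on regular subgraphs \cite{Py} and a third use of Gustavsson's theorem.
\end{itemize}
The lower bounds are proved for all large $n$, not only along a subsequence.

The substance of Theorem \ref{main} lies in the bipartite case. For non-bipartite $H$ we have $\ex(n,H)\ge\lfloor n^2/4\rfloor$, so the assertion is $f(n;H)=\Theta(n)$. We deduce this just as in \cite{FRT}, from the two theorems quoted in Section \ref{decomp}. By Theorem \ref{wilson}, $K_n$ contains two vertex-disjoint $H$-designs of order $m=n/2-O(1)$. If this packing is completed with $x$ new vertices, then at least $m^2/e(H)$ copies of $H$ contain an edge joining the two designs. None of them is bipartite, so each uses one of the at most $O(n)+x(n+x)$ other available edges. Hence $x=\Omega(n)$. Conversely, deleting the edges of a packing of order $n$ from $K_N$, where $N\equiv1\pmod{2e(H)}$, leaves an $H$-divisible graph of minimum degree at least $N-n$. Theorem \ref{gust} decomposes it for a suitable $N=O(n)$. This is our only use of Theorem \ref{gust}.

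In the rest of the proof $H$ is bipartite. For $n\ge|V(H)|$, isolated vertices of $H$ affect nothing in Theorem \ref{main}, and if $H$ has a single edge then $f(n;H)=\ex(n,H)=0$. So we also assume that $H$ has no isolated vertices and at least two edges.

\section{Notation and basic Tools}\label{tools}

The order, size, minimum degree and maximum degree of $G$ are denoted by $|G|$, $e(G)$, $\delta(G)$ and $\Delta(G)$. Throughout, $h=|H|$, $k=e(H)$, and $g$ is the greatest common divisor of the degrees of $H$; thus $g$ divides $2k$. Implied constants depend on $H$ only. We put $[r]=\{1,\dots,r\}$.

The graph $G*K_x$ arises from $G$ by adding $x$ \emph{new} vertices, joined to each other and to all of $G$. The \emph{uncovered graph} of a packing of order $n$ is the spanning subgraph of $K_n$ formed by the unused edges. A packing with uncovered graph $G$ can be completed with $x$ new vertices exactly when $G*K_x$ is $H$-decomposable.

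A \emph{transversal} of $G$ is a set of vertices meeting every edge, and $\tau(G)$ is the least size of a transversal. The \emph{degeneracy} $\dg(G)$ is the largest minimum degree of a subgraph of $G$. Repeatedly deleting a vertex of minimum degree, and then reversing the order, lists the vertices so that each has at most $\dg(G)$ earlier neighbours. In particular $e(G)\le\dg(G)|G|$.

We use three textbook facts about extremal numbers; see \cite{Bo}.
\begin{enumerate}
\item[(E1)] The ratio $\ex(n,H)/\binom n2$ is non-increasing for $n\ge2$.
\item[(E2)] Since $H$ is bipartite, $\ex(n,H)=o(n^2)$.
\item[(E3)] The ratio $\ex(n,H)/n$ is bounded if $H$ is a forest, and tends to infinity otherwise.
\end{enumerate}
Also $\ex(n,H)\ge\lfloor n/2\rfloor$, because $H$ cannot lie both in a star and in a matching. Therefore the function
\[
d(q)=h+\lfloor 12\ex(q,H)/q\rfloor \qquad (q\ge2)
\]
satisfies $d(q)=\Theta(\ex(q,H)/q)$ and $d(q)=o(q)$. The next lemma does the work of both degeneracy estimates in \cite{FRT}.

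\begin{lemma}\label{degen}
If $G$ is $H$-free and $\tau(G)\le q$, where $q\ge 2$, then $\dg(G)\le d(q)$.
\end{lemma}

\begin{proof}
The hypotheses pass to subgraphs, so it is enough to bound $\delta=\delta(G)$. We may suppose that $\delta>h$. Embed the components of $H$ disjointly in $G$, one at a time, until some component $H_0$ cannot be embedded. Deleting the vertices used so far leaves an $H_0$-free graph $G'$ of minimum degree at least $\delta-h>0$.

Let $Q$ be a transversal of $G'$ with $|Q|\le q$. If $|G'|\le2|Q|$, put $F=G'$. Otherwise let $F$ be induced by $Q$ and $|Q|$ further vertices of $G'$; these further vertices keep all their neighbours. In both cases $|F|\le2q$ and $e(F)\ge(\delta-h)|F|/2$. The disjoint union of $\lfloor2q/|F|\rfloor$ copies of $F$ has between $q$ and $2q$ vertices. It does not contain the connected graph $H_0$, so it is $H$-free. By (E1),
\[
(\delta-h)q/2\le\ex(2q,H)\le6\ex(q,H).\qedhere
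\]
\end{proof}

\section{A Primer on Graph Decompositions}\label{decomp}

We need only the following case of Wilson's theorem \cite{Wi}.

\begin{theorem}\label{wilson}
If $F$ is a graph with at least one edge, then $K_N$ is $F$-decomposable for all sufficiently large $N\equiv1\pmod{2e(F)}$.
\end{theorem}

It has the well-known consequence that \emph{every $H$-packing extends to $H$-designs of arbitrarily large order}. Indeed, take $F$ to be the union of the packing (or $F=H$ if the packing is empty). Label $K_N$ so that $F$ itself occurs in the decomposition, and split the other copies of $F$ into copies of $H$.

Call $G$ \emph{$F$-divisible} if $e(F)$ divides $e(G)$ and the greatest common divisor of the degrees of $F$ divides every degree of $G$. The next result is Gustavsson's theorem \cite{Gu}; for a published proof see Barber, K\"uhn, Lo and Osthus \cite{BKLO}. It was quoted in the Introduction for non-bipartite graphs and plays no further part.

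\begin{theorem}\label{gust}
For each graph $F$ with at least one edge there is an $\epsilon>0$ such that all sufficiently large $F$-divisible graphs $G$ with $\delta(G)\ge(1-\epsilon)|G|$ are $F$-decomposable.
\end{theorem}

Decompositions of complete bipartite graphs were obtained by H\"aggkvist \cite{Ha} for regular $H$, and derived in \cite{FRT} for general $H$ from Gustavsson's work. The following weaker statement is enough for us, and it yields to the familiar device of symmetrising over all permutations.

\begin{lemma}\label{bip}
There is a positive multiple $b$ of $g$ such that $K_{b,r}$ is $H$-decomposable whenever $r\ge b$ and $g\mid r$. In particular, $K_{b,b}$ is $H$-decomposable.
\end{lemma}

\begin{proof}
We shall decompose $K_{2kh\cdot r!,\,r}$ for every sufficiently large multiple $r$ of $g$, say for $r\ge r_0$, where $g\mid r_0$. Every such $r$ is a sum of multiples of $g$ lying in $[r_0,2r_0)$, so the lemma follows with $b=2kh\cdot(2r_0)!$.

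Give each pair $(i,v)\in[r]\times V(H)$ the weight $\deg(v)$. We first split these pairs into $2k$ classes of weight $r$ each. Express the remainder of $r$ modulo $2k$ as an integer combination of the degrees with bounded coefficients, and add $\lfloor r/(2k)\rfloor$ to every coefficient. This gives $r=\sum_v a_v\deg(v)$ with integers $a_v=r/(2k)+O(1)$. The integers $a'_v=r-(2k-1)a_v$ also equal $r/(2k)+O(1)$, and $\sum_v a'_v\deg(v)=2kr-(2k-1)r=r$. For large $r$ all these coefficients are positive. For each $v$, put $a_v$ of the pairs $(i,v)$ into each of the first $2k-1$ classes and the remaining $a'_v$ into the last. Let $\beta(i,v)\in[2k]$ denote the class of $(i,v)$.

Identify $V(H)$ with $\mathbb Z_h$ and regard it as a subset of an $r$-element set $X$. Let $N(v)$ be the neighbourhood of $v$ in $H$. Since each class has weight $r$, we can choose permutations $\rho_{i,v}\in\Sym(X)$ so that, within each class, the sets $\rho_{i,v}(N(v))$ partition $X$. Put $Y=[2k]\times\Sym(X)\times\mathbb Z_h$.

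Let $H'$ be the bipartite graph with vertices $v,v'$ for $v\in V(H)$, in which $v'$ is joined to the vertices of $N(v)$. As $H$ is bipartite, $H'$ consists of two disjoint copies of $H$. For every $(i,\pi,t)\in[r]\times\Sym(X)\times\mathbb Z_h$, place a copy of $H'$ between $X$ and $Y$ by the map
\[
v\mapsto\pi(v),\qquad v'\mapsto\bigl(\beta(i,v),\ \pi\rho_{i,v}^{-1},\ t+v\bigr).
\]
The last coordinate makes this map injective.

Consider $y=(j,\sigma,s)\in Y$. A copy indexed by $(i,\pi,t)$ sends $v'$ to $y$ if and only if $\beta(i,v)=j$, $\pi=\sigma\rho_{i,v}$ and $t=s-v$. So there is exactly one copy through $y$ for each pair $(i,v)$ of class $j$, and it joins $y$ to the set $\sigma\rho_{i,v}(N(v))$. These sets partition $X$. Thus every edge between $X$ and $Y$ is used exactly once.
\end{proof}

The constant $b$ is fixed from now on.

\section{Upper bound: Outline of the Proof}\label{outline}

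We measure a packing by the transversal number of its uncovered graph and disregard its order. Let $\varphi(q)$ be the supremum of the number of new vertices needed for a completion, taken over all packings whose uncovered graph $G$ has $\tau(G)\le q$. Then $\varphi$ is non-decreasing and $f(n;H)\le\varphi(n)$, although it is not yet clear that $\varphi$ is finite. The argument has three steps.

\textbf{Step 1}: Covering the old edges. In Section \ref{transversal} we cover all edges of $G$ using $t(q)=o(q)$ new vertices. These form a transversal of the next uncovered graph.

\textbf{Step 2}: Bounded transversals. In Section \ref{bounded} we show that $\varphi(q)<\infty$ for each $q$.

\textbf{Step 3}: Solving a recurrence. In Section \ref{completing} we combine the first two steps to obtain $\varphi(q)\le2t(q)+O(1)$.

\section{Construction of a transversal}\label{transversal}

The first proposition reduces the degrees to a constant. Choosing stars along a degeneracy ordering is an idea of \cite{FuLe}, developed in \cite{FRT}. Here each star is extended to a copy of $K_{b,b}$, which needs no old vertices besides those of the star. Put
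\[
s(q)=b^2(d(q)+b)=\Theta(\ex(q,H)/q).
\]

\begin{proposition}\label{stars}
Let $q\ge2$ and let $G$ be any graph with $\tau(G)\le q$. Some $H$-packing in $G*K_{s(q)}$ covers all of $G$ except for a subgraph of maximum degree less than $b$.
\end{proposition}

\begin{proof}
After taking out copies of $H$ for as long as possible, we may assume that $G$ is $H$-free. By Lemma \ref{degen} its vertices can be ordered so that each has at most $d=d(q)$ earlier neighbours. From the new vertices form $b(d+b)$ disjoint \emph{teams} of size $b-1$.

Treat the vertices of $G$ in order. As long as the current vertex $v$ lies on at least $b$ uncovered edges of $G$, choose $b$ of them and let $L$ be the set of their other ends. Pick a team $T$ that has not yet been used with any vertex of $L$. Cover the complete bipartite graph between $L$ and $T\cup\{v\}$ by Lemma \ref{bip}.

After its turn, a vertex lies on fewer than $b$ uncovered edges of $G$. So it is chosen for $L$ at most $d$ times before its turn, and fewer than $b$ times afterwards. The vertices of $L$ therefore rule out fewer than $b(d+b)$ teams, and $T$ can always be found.
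\end{proof}

The remaining edges are handled as in \cite[Section 7]{FRT}; we supply the details.

\begin{proposition}\label{matchings}
If $\Delta(G)<b$ and $\tau(G)\le q$, then some $H$-packing in $G*K_x$ covers all edges of $G$, where $x=O(\sqrt q)$. If $H$ is matching-friendly, one can take $x=O(1)$.
\end{proposition}

\begin{proof}
A greedy edge-colouring splits $G$ into at most $2b$ matchings, each with at most $q$ edges. Each matching receives its own new vertices, so consider one of them, with edges $u_1v_1,\dots,u_\ell v_\ell$.

By Theorem \ref{wilson} there are edge-disjoint copies $H_1,\dots,H_\ell$ of $H$ on $O(\sqrt\ell)$ new vertices. In $H_i$, replace two adjacent vertices by $u_i$ and $v_i$. The copies stay edge-disjoint, and now they cover the matching.

Suppose that $H$ is matching-friendly, with $V_1$ spanning $p\ge1$ edges. Cut the matching into \emph{batches} of $hp$ edges. Fewer than $hp$ edges are left over, and the previous paragraph covers them with $O(1)$ new vertices. Add disjoint sets $Z_1,\dots,Z_h$ of $|V_2|$ further vertices each, and divide every batch into $h$ groups of $p$ edges. Cover the $j$th group of a batch by a copy of $H$ that has $V_2$ on $Z_j$, the edges of $H[V_1]$ on the group, and the rest of $V_1$ on other vertices of the batch. There is room for this, since a batch has $2hp\ge h$ vertices. Besides its group, the copy uses only edges between its batch and $Z_j$, so all these copies are edge-disjoint.
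\end{proof}

Together the two propositions cover any graph $G$ with $\tau(G)\le q$ by a packing in $G*K_{t(q)}$, where
\begin{equation}\label{t}
t(q)=\begin{cases}
O(\ex(q,H)/q) & \text{if $H$ is matching-friendly,}\\
O(\ex(q,H)/q+\sqrt q) & \text{otherwise.}
\end{cases}
\end{equation}
Every edge that is still uncovered meets one of the $t(q)$ new vertices. Applying this to uncovered graphs of packings, we obtain
\begin{equation}\label{rec}
\varphi(q)\le t(q)+\varphi(t(q))\qquad(q\ge2).
\end{equation}

\section{Bounded transversals}\label{bounded}

Wilson's theorem completes each packing separately. To make the bound uniform, we observe that a completion can be reused when $b$ twins of a vertex outside the transversal are added to the uncovered graph. The subsequence argument below is the usual proof of Dickson's lemma \cite{Di}.

\begin{lemma}\label{finite}
For every $q$ the number $\varphi(q)$ is finite.
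\end{lemma}

\begin{proof}
For the uncovered graph $G$ of a packing, let $c(G)$ be the least $x\ge b$ such that $G*K_x$ is $H$-decomposable. It exists by the remark after Theorem \ref{wilson}. If $\varphi(q)=\infty$, there are uncovered graphs $G_1,G_2,\dots$ with $\tau(G_i)\le q$ and $c(G_1)<c(G_2)<\cdots$. Passing to a subsequence and relabelling, we may assume that they have a common transversal $Q$, on which they all induce the same graph. For $S\subseteq Q$, let $n_i(S)$ count the vertices of $G_i$ outside $Q$ whose neighbourhood is exactly $S$. These numbers determine $G_i$ up to isomorphism.

Any sequence of non-negative integers has a subsequence that is either constant, or else positive, increasing and constant modulo $b$. Apply this to $n_i(S)$ for each $S$ in turn. After renumbering, each difference $n_2(S)-n_1(S)$ is a non-negative multiple of $b$, and it is zero whenever $n_1(S)=0$.

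Let $x=c(G_1)$, and arrange the surplus vertices of $G_2$ in sets of $b$ with the same neighbourhood. This exhibits $G_2*K_x$ as an edge-disjoint union of a copy of $G_1*K_x$ and of graphs $K_{b,|S|+x}$ with $n_1(S)>0$. For such an $S$, the number $|S|+x$ is the degree of a vertex in the $H$-decomposable graph $G_1*K_x$, so it is divisible by $g$. It is also at least $b$. By Lemma \ref{bip}, $G_2*K_x$ is $H$-decomposable. Hence $c(G_2)\le c(G_1)$, a contradiction.
\end{proof}

\section{Completing the packing}\label{completing}

By \eqref{t} and (E2) there is a $q_0\ge2$ such that $t(q)\le q/2$ for all $q>q_0$. Put $C=\varphi(q_0)$, which is finite by Lemma \ref{finite}. Then $\varphi(q)\le q+C$ for all $q$. This is clear for $q\le q_0$, and for $q>q_0$ induction and \eqref{rec} give $\varphi(q)\le2t(q)+C\le q+C$. One more application of \eqref{rec} yields
\[
f(n;H)\le\varphi(n)\le2t(n)+C.
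\]
In view of \eqref{t}, the upper bound in Theorem \ref{main} is proved.

\section{Lower bound}\label{lower}

Let $n$ be large and put $\alpha=\ex(n,H)/n$. We have to show that $f(n;H)=\Omega(\sqrt n)$ when $H$ is not matching-friendly, and that $f(n;H)=\Omega(\alpha)$ in all cases.

\medskip
\emph{The bound $\Omega(\sqrt n)$.} As in \cite{FRT}, we leave a perfect matching uncovered. By Theorem \ref{wilson} there is an $H$-design on $[m]$ for some $m$ with $n-4k<2m\le n$. Replace each of its copies of $H$, with bipartition $(A,B)$ say, by the four corresponding copies on $(A\times\{i\})\cup(B\times\{j\})$, where $i,j\in[2]$. The result is a packing on $[m]\times[2]$ whose uncovered graph is a perfect matching $M$.

In a decomposition of $M*K_x$, at least $m/k$ copies of $H$ contain an edge of $M$. If $H$ is not matching-friendly, each of them also contains an edge between two new vertices, since otherwise its old and new vertices could serve as $V_1$ and $V_2$. Thus $\binom x2\ge m/k$, and $x=\Omega(\sqrt n)$. Regarding the packing as one of order $n$ lowers this bound by less than $4k$.

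\medskip
\emph{The bound $\Omega(\alpha)$ when $H$ contains a cycle.} Put $q=s(n)=\Theta(\alpha)$. By (E2) and (E3) we have $q=o(n)$ and $q\to\infty$. Split the vertices of $K_n$ into a set $Q$ of size $q$ and a set $V$ of size $n-q$. By (E1) there is an $H$-free graph $F$ on $V$ with at least $\alpha n/2$ edges.

Apply Proposition \ref{stars} to the complement of $F$ on $V$, whose transversal number is at most $n$, using $Q$ as the set of $s(n)$ new vertices. Enlarge the resulting packing to a maximal one that avoids the edges of $F$. Apart from $F$, at most $bn$ edges inside $V$ are uncovered. The uncovered edges meeting $Q$ form an $H$-free graph with transversal $Q$, so by Lemma \ref{degen} there are at most $d(q)n$ of them.

Suppose that this packing is completed with $x$ new vertices. At least $e(F)/k$ of the added copies contain an edge of $F$, and each of these also contains an edge outside $F$. Therefore
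\[
\frac{\alpha n}{2k}\le(b+d(q))n+x(n+x).
\]
Here $b+d(q)=o(q)=o(\alpha)$. So either $x\ge n\ge\alpha$, or $x\ge(1-o(1))\alpha/(4k)$.

\medskip
\emph{The bound $\Omega(\alpha)$ when $H$ is a forest.} Now $\alpha=O(1)$ by (E3), so it suffices to rule out $f(n;H)=0$. In $K_n$ take a copy $H_1$ of $H$, a leaf $u$ of $H_1$ with neighbour $v$, and a vertex $w$ outside $H_1$. Choose a copy $H_2$ containing the edge $vw$ as follows. If $H$ is not a matching, let $H_2$ meet $H_1$ only in $v$, and let $w$ have degree at least two in $H_2$. If $H$ is a matching, let $H_2$ meet $H_1$ exactly in the vertices $u$ and $v$. In both cases $H_1$ and $H_2$ are edge-disjoint.

If $f(n;H)=0$, then $H_1$ and $H_2$ belong to a design of order $n$. Replace them by the single copy obtained from $H_1$ by moving the leaf $u$ to $w$. The uncovered edges are now the $k$ edges of $H_2-vw+uv$. They touch $h+1$ vertices in the first case and $h-1$ in the second, so they do not form a copy of $H$. This packing has no completion of order $n$, a contradiction. The proof of Theorem \ref{main} is complete.

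\section{Outlook}\label{outlook}

For bipartite $H$ the upper bound was proved for $\varphi$. It therefore holds with $n$ replaced by the size of any transversal of the uncovered graph (if at least $2$), however large the order of the packing may be.

The price of Lemma \ref{finite} is that the additive constant $C$ in Section \ref{completing} is not explicit. The constant $b$ of Lemma \ref{bip} is also very large. Can the upper bound be proved with constants that are polynomial in $|H|$?

\end{document}
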